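\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Regularity for nonconvex eikonal equations]{H\"older regularity of the capture time and of\\ viscosity solutions of nonconvex eikonal equations\\ via Lagrangian discs and Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for uniform $1/2$-H\"older estimates of the time needed to capture smooth targets. It applies to every pursuit-evasion game and every control system with Lipschitz dynamics: the Hamiltonian must be at least $cr$ somewhere on each Lagrangian disc of radius $r$. For control systems it is also equivalent to the Chow-Rashevskii estimate of step two. We then prove a Chow-Rashevskii theorem of every step for games. H\"ormander's condition of step $k$ on Poisson brackets implies that every ball can be captured from every position, in a time that is $1/k$-H\"older continuous. We prove a converse, and we find the sharp bound for the time needed to capture a small ball. The same results describe the regularity of viscosity solutions of eikonal equations that are neither convex nor coercive.
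\end{abstract}
\keywords{Differential games, minimum time function, small time capturability, Poisson brackets, eikonal equation, Isaacs equation, viscosity solutions.}
\maketitle

\section{Introduction}

This paper is about the regularity of viscosity solutions of the Dirichlet problem
\begin{equation}\label{eik}
\left\{\begin{aligned}
&H(x,Du)=1 &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $H$ is locally Lipschitz and positively homogeneous of degree one in the gradient. We assume neither coercivity nor convexity. When $H$ is convex, the candidate solution is the minimum time in which a control system reaches the target $\mT=\R^n\setminus\Omega$. In general it is the capture time $T$ of a pursuit-evasion game.

Lipschitz continuity of $T$ is well understood. For a smooth target with exterior normal $\nu$ it corresponds to Petrov's condition $H(x,\nu(x))>0$, see \cite{Pe,BF,Ve} for control systems and \cite{So2,BCD} for games. Where this condition fails, the best possible exponent is $1/2$. For symmetric control systems a transversal Lie bracket of length $k$ gives the exponent $1/k$. Bardi, Feleqi, and Soravia \cite{BFS} extended this result to the set-valued brackets of \cite{RS,FR}. They also found a necessary condition of second order for smooth data, which is sufficient when the tangential vector fields form a convex symmetric family.

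Two questions remain. The first is what replaces Petrov's condition at the second order if the system is not symmetric, or not smooth. The second is what replaces Lie brackets in a game, where the pursuer may be unable to follow any vector field at all. Soravia \cite{So4} observes that the passage to estimates of the form $T\le C\,{\rm dist}(\cdot,\mT)^{1/k}$ is not clarified for general systems, and that for games higher order sufficient conditions are ``completely missing from the literature''.

Our answer to the first question is the inequality
\begin{equation}\label{disc}
\max\big\{H(x+y,p+Qy)\;:\;|y|^2+|Qy|^2\le r^2\big\}\ \ge\ c\,r ,
\end{equation}
required for all small $r$ and all symmetric matrices $Q$. It involves no derivative of the data. We prove that it is necessary and sufficient for the $1/2$-H\"older estimate to hold uniformly on balls of any given radius (Theorem \ref{main1}). For control systems it is equivalent to the possibility of steering $x$ to $x'$ in time $C|x-x'|^{1/2}$, so it governs all closed targets. For one given $C^2$ target, \eqref{disc} is tested only near the normal, with $Q$ bounded above by slightly more than the curvature. It then characterizes the estimates that survive small perturbations of the target (Theorem \ref{main2}).

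For the second question we replace vector fields with smooth functions $P(x,p)$, not necessarily linear in $p$, such that $|P|\le H$. If their Poisson brackets of length at most $k$ have no common zero, then the pursuer can capture any ball from any position, and $T$ is locally $1/k$-H\"older continuous (Theorem \ref{main3}). Games differ from control systems in one respect. For $k\ge2$ a point need not be capturable, and a ball of radius $\varrho$ is captured in a time of order $\log(1/\varrho)$ if $k=2$, and $\varrho^{2-k}$ if $k\ge3$. These bounds are sharp.

When $H$ is comparable to $\max_i|P_i|$ we also prove the converse. For $k\ge3$ it asks in general that the regularity persist along an explicit one-parameter deformation of $H$, see Remark \ref{cusp}. We do not characterize the exponents below $1/2$ for Hamiltonians that are merely Lipschitz.

Earlier higher order conditions for the attainability of a set concern one player; besides \cite{BFS} we mention \cite{So1,KQ,MR,So3,So4}. The recent H\"older estimates of \cite{GM} for noncoercive equations also rest on an underlying control system. Several of our ideas have antecedents elsewhere. Bony \cite{Bo} showed that the smooth functions vanishing on the normals of a closed set are stable under Poisson brackets, see also \cite[Section 8.5]{Ho}. Together with Cardaliaguet's description of victory domains by proximal normals \cite{Ca}, this is the qualitative precursor of Theorem \ref{main3}; it gives no bound on the time. Our bracket condition is the one under which Bolley, Camus, and Nourrigat \cite{BCN} proved subelliptic estimates for pseudodifferential systems. Condition \eqref{disc} is in the spirit of the tests of a symbol on symplectic boxes by Fefferman and Phong \cite{FP}. We use Alexandrov's theorem as Jensen \cite{Je} did for second order equations, and the proof of Lemma \ref{transport}(ii) is a phase space version of the extremal aiming of Krasovskii and Subbotin \cite{KS}.

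Section 2 collects definitions and standard facts, and proves a lemma on the transport of balls along Hamiltonian trajectories. Sections 3 and 4 contain the sufficient and the necessary conditions, respectively. In Section 5 we combine them into the main theorems on \eqref{eik} and discuss some examples.

\section{Fronts, Lagrangian discs, and Poisson brackets}

\subsection{The capture time}
Balls $B(x,r)$ are closed, and $B=B(0,1)$. The target $\mT$ is closed and nonempty, and $d={\rm dist}(\cdot,\mT)$. We always assume that
\begin{gather}
H\ge0,\qquad H(x,\lambda p)=\lambda H(x,p)\quad\text{for }\lambda\ge0,\label{H1}\\
|H(x,p)-H(x',p')|\le L|p|\,|x-x'|+L|p-p'|.\label{H2}
\end{gather}
The sign condition costs nothing, because \eqref{eik} does not change if $H$ is replaced by its positive part.

For every continuous $\varphi$ the problem
\begin{equation}\label{evol}
w_t+H(x,Dw)=0,\qquad w(0,\cdot)=\varphi,
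\end{equation}
has a unique continuous viscosity solution $w(t,\cdot)=S_t\varphi$. It is nonincreasing in $t$, and the maps $S_t$ form a semigroup. We use the following standard facts, see \cite[Chapters II, III]{BCD} and \cite{ES,BSS}.
\begin{itemize}
\item[(S1)] Let $w_1,w_2$ be continuous on the cone $\{(s,z):0\le s\le t,\ |z-x|\le L(t-s)\}$, and be a subsolution and a supersolution, respectively, in its interior. If $w_1\le w_2$ for $s=0$, then $w_1(t,x)\le w_2(t,x)$. This requires only \eqref{H2}.
\item[(S2)] If $w$ solves the equation and $\theta$ is continuous and nondecreasing, then $\theta\circ w$ solves it too.
\item[(S3)] ${\rm Lip}(S_t\varphi)\le e^{Lt}\,{\rm Lip}(\varphi)$.
\end{itemize}

For a closed set $Z=\{\varphi\le0\}$ we put $Z_t=\{S_t\varphi\le0\}$. If $Z'=\{\varphi'\le 0\}$, then
\begin{equation}\label{mono}
x\in Z_t,\quad Z\cap B(x,Lt)\subset Z'\qquad\Longrightarrow\qquad x\in Z'_t .
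\end{equation}
Indeed, for each $\e>0$ there is $\lambda>0$ with $\varphi'\le\lambda\varphi^++\e$ on $B(x,Lt)$, so $S_t\varphi'(x)\le\e$ by (S1) and (S2). In particular $Z_t$ does not depend on the choice of $\varphi$, and $(Z_t)_s=Z_{t+s}$. The \emph{capture time} is
\[
T(x)=\inf\{t\ge0:\ x\in\mT_t\},\qquad\text{so that}\qquad\{T\le t\}=\mT_t .
\]

\begin{rem}
Consider the game $\dot y=f(y,a,b)$ with compact control sets, where $f$ is bounded, continuous, and uniformly Lipschitz in $y$. The pursuer chooses $a$ by a nonanticipating strategy. If $H$ is the positive part of $\min_b\max_a\{-f\cdot p\}$, then $\mT_t$ is the set of positions from which he can bring the state arbitrarily close to $\mT$ within time $t$, see \cite{ES,MBT}. Our proofs use this representation only for convex $H$.
\end{rem}

Let $0<\alpha\le1$ and $R\ge0$. We say that $H$ satisfies the estimate $(E_{\alpha,R})$ if for every compact $K\subset\R^n$ there are $C,\delta_0>0$ such that
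\begin{equation}\tag{$E_{\alpha,R}$}
B(z,R+\delta)\subset B(z,R)_{C\delta^\alpha}\qquad\text{for }z\in K,\quad 0<\delta\le\delta_0 .
\end{equation}
In other words, $T\le Cd^\alpha$ near the target $B(z,R)$, locally uniformly in $z$. The next lemma is the usual propagation argument, compare \cite[Lemma 3.5]{BFS}.

\begin{lem}[Propagation]\label{prop}
If $(E_{\alpha,R})$ holds and $\mT$ is a union of balls of radius $R$, then $T$ is finite and locally $\alpha$-H\"older continuous in $\R^n$. The capture time of $B(z,R)$ from $x$ is locally bounded in $(x,z)$.
\end{lem}
\pf We have $B(z',R)\subset B(z,R)_{C\delta_0^\alpha}$ if $|z-z'|\le\delta_0$. Iterating along the segment from $z$ to $x$ proves the last claim, so $T$ is locally bounded.

Let $x,x'$ be close points of a compact set where $T\le\tau$. Put $t=T(x)$ and $\delta=e^{L\tau}|x-x'|$. By (S3), $S_td(x')\le\delta$, that is, $x'\in\{d\le\delta\}_t$. By $(E_{\alpha,R})$ the set $\{d\le\delta\}\cap B(x',L\tau)$ lies in $\mT_{C\delta^\alpha}$. Hence \eqref{mono} gives $T(x')\le T(x)+C\delta^\alpha$. \qed

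\subsection{Lagrangian discs}
All matrices below are symmetric and ordered as quadratic forms. We write
\begin{gather*}
q_{x,p,A}(z)=p\cdot(z-x)+\tfrac12A(z-x)\cdot(z-x),\\
D(x,p,Q,r)=\{(x+y,p+Qy):\ |y|^2+|Qy|^2\le r^2\}.
\end{gather*}

\begin{defn}[Disc condition]
Let $U\subset\R^n\times(\R^n\setminus\{0\})$. We say that $H$ satisfies the \emph{disc condition on $U$} if there are $c,r_0>0$ such that
\[
\max_{D(x,p,Q,r)}H\ge cr\qquad\text{for all }(x,p)\in U,\quad 0<r\le r_0,\quad\text{and all }Q .
\]
If this is required only for $Q\le A$, we speak of the disc condition \emph{below $A$}.
\end{defn}

The limits of graphs of symmetric matrices are the Lagrangian subspaces of $\R^{2n}$, namely
\begin{equation}\label{lagr}
\{(y,Qy+\xi):\ y\in E,\ \xi\in E^\perp\},\qquad E\text{ a subspace of }\R^n .
\end{equation}
So the disc condition tests $H$ on the balls of all affine Lagrangian subspaces.

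\subsection{Poisson brackets and asymptotic formulas}
Let $\Sigma=\R^n\times S^{n-1}\subset\R^{2n}$. A \emph{symbol} near $\rho_0\in\Sigma$ is a real $C^\infty$ function $P(x,p)$ on a conic neighborhood of $\rho_0$, positively homogeneous of degree one in $p$. Its Hamiltonian field is $X_P=(\partial_pP,-\partial_xP)$. The Poisson bracket $\{P,P'\}=X_PP'$ is again a symbol. The flow of $X_P$ commutes with the dilations of $p$, so it projects to the flow on $\Sigma$ of
\[
Y_P(x,\nu)=\big(\partial_pP,\ -\partial_xP+(\nu\cdot\partial_xP)\nu\big).
\]
We have $[Y_P,Y_{P'}]=Y_{\{P,P'\}}$, and $\nu\cdot\partial_pP=P$ by Euler's identity. Given symbols $P_1,\dots,P_m$, we denote by $P_I$ their iterated brackets and by $|I|$ the number of factors, so that the $P_i$ have length one.

\begin{defn}[H\"ormander's condition]
We say that $H$ satisfies \emph{H\"ormander's condition of step $k$ at $\rho_0\in\Sigma$} if there are symbols with $|P_i|\le H$ near $\rho_0$, $i=1,\dots,m$, such that $P_I(\rho_0)\ne0$ for some $|I|\le k$.
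\end{defn}

\begin{rem}
For $P_i=f_i(x)\cdot p$ one has $\{P_i,P_j\}=[f_i,f_j]\cdot p$, and the condition says that a Lie bracket is transversal. The disc condition is a form of the case $k=2$ that needs no derivatives. Indeed, the differentials $dP_i(\rho_0)$ vanish on a Lagrangian subspace if and only if it contains the vectors $X_{P_i}(\rho_0)$, and such a subspace exists if and only if all the $\{P_i,P_j\}(\rho_0)$ vanish.
\end{rem}

Let $\mP$ be a finite family of symbols. A \emph{path} is a solution of $\dot\rho=\sum_{P\in\mP}a_P(s)Y_P(\rho)$ with measurable controls $a_P\ge0$, $\sum a_P=1$. For $\mP=\{\pm P_1,\dots,\pm P_m\}$ paths can be reversed, and two classical expansions hold uniformly for $\rho$ near $\rho_0$.
\begin{itemize}
\item[(A1)] For every $I$ there is an integer $N$ such that, for small $\sigma>0$ and for either sign, a path of duration $N\sigma$ with piecewise constant control joins $\rho$ to $\rho\pm\sigma^{|I|}Y_{P_I}(\rho)+O(\sigma^{|I|+1})$. This is the formula for commutators of smooth flows.
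\item[(A2)] For every $k$, a path of duration $t$ starting at $\rho$ ends at $\exp(Y_{\bar P})\rho+O(t^{k+1})$, where $\bar P=\sum_{|I|\le k}c_IP_I$ with constants $|c_I|\le Ct^{|I|}$. The bounds do not depend on the control. This is the Chen-Strichartz formula \cite{St}, see also \cite{BLM}.
\end{itemize}

\subsection{Transport of balls}
When the symbols are nonlinear in $p$, neither player can in general make the state follow the projection of a path. Nevertheless paths determine the motion of the front up to balls of radius $O(t)$. No symmetry of $\mP$ is needed here.

\begin{lem}[Transport of balls]\label{transport}
Let $\mP$ be a finite family of symbols near $\rho_0\in\Sigma$. In each of the following cases there are $M,t_0>0$ and a neighborhood $V$ of $\rho_0$ in $\Sigma$ such that the statement holds for all $(x,\nu)\in V$, $0<t\le t_0$, and all targets.

(i) Let $H\ge\max\mP$ near $\rho_0$. If a path of duration $t$ with piecewise constant control goes from $(x',\nu')$ to $(x,\nu)$, and $B(x'-Mt\nu',Mt)\subset\mT$, then $T(x)\le t$.

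(ii) Let $H\le\max\mP$ near $\rho_0$. If $B(x'+Mt\nu',Mt)\cap\mT=\emptyset$ for the initial point $(x',\nu')$ of every path of duration $t$ ending at $(x,\nu)$, then $T(x)>t$.
\end{lem}
\pf There is $C>0$ such that, for $\rho\in\R^{2n}$ near $\rho_0$ and all $\omega\in\R^{2n}$,
\begin{align}
H(\rho+\omega)&\ge\max_{P\in\mP}\,[P(\rho)+dP(\rho)\omega]-C|\omega|^2&&\text{in case (i)},\label{tay1}\\
H(\rho+\omega)&\le\max_{P\in\mP}\,[P(\rho)+dP(\rho)\omega]+C|\omega|^2&&\text{in case (ii)}.\label{tay2}
\end{align}
For small $\omega$ this is Taylor's formula, and for the other $\omega$ it follows from $0\le H\le L|p|$.

We lift each path to a trajectory $\rho(s)=(x(s),p(s))$ of the fields $X_P$ with $p(t)=\nu$. If $V$ and $t_0$ are small, it stays near $\rho_0$, $|p(s)|\le2$, and $5Ct\le1$. We set $M=10C$ and
\[
\psi(s,z)=p(s)\cdot y+\frac{|y|^2}{2\mu(s)},\qquad y=z-x(s),\qquad\mu(s)=\pm C(5t-4s).
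\]
Then $(z,D\psi)=\rho(s)+\omega$ with $\omega=(y,y/\mu)$, and $|\omega|^2\le2|y|^2/\mu^2$. Along an integral curve of $X_P$, Euler's identity gives
\begin{equation}\label{ident}
\partial_s\psi+P(\rho)+dP(\rho)\omega=-\frac{\mu'|y|^2}{2\mu^2}=\pm\frac{2C|y|^2}{\mu^2}.
\end{equation}

(i) Take the plus sign. By \eqref{tay1} and \eqref{ident}, $\psi$ is a classical supersolution on every time interval where the control is constant. Hence $S_t[\psi(0,\cdot)](x)\le\psi(t,x)=0$. The set $\{\psi(0,\cdot)\le0\}$ is the ball $B(x'-r\nu',r)$ with $r=5Ct|p(0)|\le Mt$, so it lies in $\mT$. We conclude by \eqref{mono}.

(ii) Take the minus sign. Let $\Gamma_s$ be the set of initial points of the lifted paths on $[s,t]$ ending at $(x,\nu)$. The set $\{(s,\rho):0\le s\le t,\ \rho\in\Gamma_s\}$ is compact, because the sets of velocities are convex. For $\rho=(\bar x,\bar p)$ put
\[
\psi_\rho(s,z)=\bar p\cdot(z-\bar x)+\frac{|z-\bar x|^2}{2\mu(s)}.
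\]
By hypothesis, $\psi_\rho(0,\cdot)<0$ on $\mT$ for all $\rho\in\Gamma_0$. The pairs $(z,\rho)\in\R^n\times\Gamma_0$ with $\psi_\rho(0,z)\ge-1$ form a compact set. Hence there are $\lambda,m_0>0$ such that $\lambda d-\psi_\rho(0,\cdot)\ge m_0$ in $\R^n$ for all $\rho\in\Gamma_0$.

Let $w(s,\cdot)=S_s(\lambda d)\ge0$ and $\e>0$. The function $w(s,z)-\psi_\rho(s,z)+\e s$ attains its minimum over $0\le s\le t$, $z\in\R^n$, $\rho\in\Gamma_s$ at some $(s_*,z_*,\rho_*)$. Suppose that $s_*>0$. Define $\omega$ by $(z_*,D\psi_{\rho_*}(s_*,z_*))=\rho_*+\omega$, and choose $P$ attaining the maximum in \eqref{tay2} at $(\rho_*,\omega)$. Let $\rho(s)$ be the integral curve of $X_P$ with $\rho(s_*)=\rho_*$. Then $\rho(s)\in\Gamma_s$ for $s\le s_*$. So, with $\psi=\psi_{\rho(s)}$, the function $w-\psi+\e s$ has a minimum at $(s_*,z_*)$ relative to $\{s\le s_*\}$.

The supersolution inequality holds also at such one-sided minima \cite[Section II.2]{BCD}. It gives $\partial_s\psi+H(z_*,D\psi)\ge\e$, whereas \eqref{tay2} and \eqref{ident} give $\partial_s\psi+H(z_*,D\psi)\le0$. Thus $s_*=0$, and the minimum is at least $m_0$. Evaluating at $s=t$, $z=x$ and letting $\e\to0$ we get $w(t,x)\ge m_0$, that is, $x\notin\mT_t$. \qed

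\section{Sufficient conditions for the H\"older continuity of the capture time}

We first show that the disc condition makes smooth functions decrease at a quadratic rate. If this failed, a blow-up of $H$ would vanish on a set parametrized by the subgradients of a convex function. Such a set has Lagrangian tangent spaces.

\begin{thm}[Sufficiency of the disc condition]\label{suff}
Let $H$ satisfy the disc condition below $A$ on an open set $U$. Let $K\subset U$ be compact and let $A-A'$ be positive definite. Then there are $c,t_0>0$ such that
\begin{equation}\label{gain}
S_tq_{x,p,A'}(x)\le-ct^2\qquad\text{for }(x,p)\in K,\quad0<t\le t_0 .
\end{equation}
\end{thm}
\pf Fix $\kappa>0$ with $A-A'\ge\kappa I$. If \eqref{gain} fails, then for each $j\ge2$ there are $(x_j,p_j)\in K$ and $0<t_j\le1/j$ such that $w_j(t,\cdot)=S_tq_{x_j,p_j,A'}$ satisfies $w_j(t_j,x_j)>-t_j^2/j^3$. Put $r_j=t_j/j$ and
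\[
v_j(s,y)=\frac{w_j(r_js,x_j+r_jy)-r_jp_j\cdot y}{r_j^2},\qquad
h_j(y,\eta)=\frac{H(x_j+r_jy,p_j+r_j\eta)}{r_j}.
\]
Then $\partial_sv_j+h_j(y,Dv_j)=0$ in the viscosity sense, and
\[
v_j(s,y)\le v_j(0,y)=\tfrac12A'y\cdot y,\qquad v_j(j,0)>-1/j .
\]

Consider the convex functions
\[
g_j(\zeta)=\max_{s\ge0,\ y\in\R^n}\Big\{v_j(s,y)-(1-s/j)^2-\tfrac12Ay\cdot y-\zeta\cdot y\Big\}.
\]
The expression in braces is at most $-(1-s/j)^2-\frac\kappa2|y|^2-\zeta\cdot y$. So the maximum is attained, and $-1/j\le g_j(\zeta)\le|\zeta|^2/(2\kappa)$. Let $|\zeta|^2<\kappa$, and let $(s_j,y_j(\zeta))$ be a maximum point. The same bound shows that $y_j(\zeta)$ is bounded in $j$. It also shows that $s_j>0$, since for $s=0$ the expression is less than $-1/2$. By the definition of $g_j$ and the subsolution inequality,
\[
-y_j(\zeta)\in\partial g_j(\zeta),\qquad h_j\big(y_j(\zeta),Ay_j(\zeta)+\zeta\big)\le2/j .
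\]
Along a subsequence, $g_j$ converges locally uniformly to a convex function $g$. By \eqref{H2} we may also assume that $\min\{h_j,1\}$ converges locally uniformly to a Lipschitz function $h\ge0$. If $y(\zeta)$ is a cluster point of $y_j(\zeta)$ along this subsequence, then
\begin{equation}\label{zero}
-y(\zeta)\in\partial g(\zeta),\qquad h\big(y(\zeta),Ay(\zeta)+\zeta\big)=0\qquad\text{for }|\zeta|^2<\kappa .
\end{equation}

By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, for almost every $\zeta_0$ there is a symmetric matrix $J\ge0$ such that
\[
\partial g(\zeta_0+\zeta)\subset Dg(\zeta_0)+J\zeta+o(|\zeta|)B\qquad\text{as }\zeta\to0 .
\]
Fix such a point with $|\zeta_0|^2<\kappa$, and let $y_0=y(\zeta_0)$, $\eta_0=Ay_0+\zeta_0$. The linear map $\zeta\mapsto(-J\zeta,\zeta-AJ\zeta)$ is injective; call $\Lambda$ its range. Since $h$ is Lipschitz, \eqref{zero} gives
\begin{equation}\label{flat}
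h\big((y_0,\eta_0)+\omega\big)=o(|\omega|)\qquad\text{as }\omega\to0,\quad\omega\in\Lambda .
\end{equation}

If $J$ is replaced by $J+\theta I$ with $\theta>0$, the range becomes the graph of $Q_\theta=A-(J+\theta I)^{-1}\le A$. These graphs tend to $\Lambda$ as $\theta\to0$. Fix a small $r>0$, and apply the disc condition with matrix $Q_\theta$, radius $r_jr$, and center $(x_j+r_jy_0,p_j+r_j\eta_0)$, which lies in $U$ for large $j$. Letting $j\to\infty$ and then $\theta\to0$, we obtain
\[
\max\{h((y_0,\eta_0)+\omega):\ \omega\in\Lambda,\ |\omega|\le r\}\ge cr ,
\]
where $c$ is the constant of the disc condition. This contradicts \eqref{flat}. \qed

\medskip
Now let $H$ be convex in $p$. Then $H(x,p)=\max_{v\in F(x)}(-v\cdot p)$, where $F(x)$ is compact and convex, $0\in F(x)\subset LB$, and $F$ is $L$-Lipschitz for the Hausdorff distance. Moreover $S_t\varphi(x)$ is the minimum of $\varphi(y(t))$ over the trajectories of $\dot y\in F(y)$ starting at $x$, so $T$ is the usual minimum time.

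We call $y(s)-y(0)$ the \emph{displacement} of a trajectory of duration $s$. We use Filippov's theorem \cite[Section 2.4]{AC} in the following form. If $z(\cdot)$ is absolutely continuous and ${\rm dist}(\dot z,F(z))\le\eta$ a.e. on $[0,s]$, $s\le1$, then some trajectory with $y(0)=z(0)$ satisfies $|y(s)-z(s)|\le e^L\eta s$.

\begin{thm}[Reaching points]\label{points}
Let $H$ be convex in $p$ and satisfy the disc condition on every compact subset of $\R^n\times(\R^n\setminus\{0\})$. Then $(E_{1/2,0})$ holds.
\end{thm}
\pf It is enough to show that, for $x$ in a compact set and small $\delta=|x-x'|$, some trajectory from $x$ reaches $B(x',\delta/2)$ within time $C\sqrt\delta$. Iteration then reaches $x'$ within time $C\sqrt\delta/(1-2^{-1/2})$.

Suppose this is false. Then there are a bounded sequence $x_j$ and points $x_j'$ with $0<\delta_j=|x_j-x_j'|\le j^{-2}$ such that $B(x_j',\delta_j/2)$ cannot be reached from $x_j$ within time $j\sqrt{\delta_j}$. We write $\delta=\delta_j$ and $t=\sqrt{\delta/j}$, and note that $\delta=o(t)$ as $j\to\infty$.

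\emph{Step 1: first order moves.} Let $G_j=F(x_j)+tB$ and $\hat G_j=G_j\cap(-G_j)$. Filippov's theorem, applied to a segment, gives a constant $C_L$ depending only on $L$ with the following property.
\begin{itemize}
\item[$(*)$] If $g\in sG_j$ and $0\le s\le1$, then from any $x$ there is a trajectory of duration $s$ whose displacement differs from $g$ by at most $C_Ls\,(t+s+|x-x_j|)$.
\end{itemize}
Along a subsequence $\hat G_j$ converges to a symmetric compact convex set. Let $\pi$ be the orthogonal projection on its span. Small multiples of an orthonormal basis of this span are limits of points of $\hat G_j$. Hence there are linear maps $\pi_j\to\pi$ and a constant $\beta\ge1$ such that
\begin{equation}\label{proj}
\pi_j(B)\subset\beta\hat G_j,\qquad\max_{v\in\hat G_j}|v-\pi_jv|\to0 .
\end{equation}

\emph{Step 2: a convex combination of displacements.} Put $m(\Delta)=t|\Delta|+|\Delta|^2$. Let $M>0$ be a constant depending only on $L$ and $\beta$, to be chosen below. We apply Theorem \ref{suff} with $A'=2(M+M^2)I$ and $p=-\nu$. It gives $\tau\ge1$ such that, for large $j$ and every unit vector $\nu$, some trajectory from $x_j$ of duration $\tau t$ has a displacement $\Delta$ with
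\[
\nu\cdot\Delta\ge2t^2+(M+M^2)|\Delta|^2\ge t^2+Mm(\Delta).
\]
The displacements of the trajectories from $x_j$ of duration $\tau t$ form a compact set. By separation, the convex hull of the corresponding vectors $\Delta/(t^2+Mm(\Delta))$ contains $B$. Given a unit vector $e$, Carath\'eodory's theorem then yields displacements $\Delta_0,\dots,\Delta_n$ and numbers $\lambda_i\ge0$ with
\begin{equation}\label{comb}
\sum\lambda_i\Delta_i=t^2e,\qquad\sum\lambda_i\le1,\qquad\sum\lambda_im(\Delta_i)\le t^2/M .
\end{equation}
We have $|\Delta_i|\le L\tau t$ and $\Delta_i\in\tau tF(x_j)+L^2\tau^2t^2B\subset\gamma tG_j$, where $\gamma=\tau+L^2\tau^2$. Also
\[
-\lambda_i\Delta_i=-t^2e+\sum_{l\ne i}\lambda_l\Delta_l\in(1+\gamma)tG_j .
\]
Thus $\lambda_i\Delta_i\in(1+\gamma)t\hat G_j$. By \eqref{proj}, uniformly in $e$,
\begin{equation}\label{small}
\lambda_i|\Delta_i-\pi_j\Delta_i|=o(t).
\end{equation}

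\emph{Step 3: almost closed cycles.} Starting within distance $o(t)$ of $x_j$, we can realize the displacement $\Delta_i+o(t^2)$ in time $\tau t$, by Filippov's theorem applied to a translated trajectory. We then use $(*)$ with $g=-\pi_j\Delta_i$ and $s=\beta|\Delta_i|$. We call the concatenation a cycle of type $i$. Its duration is $O(t)$, and its displacement differs from $\Delta_i-\pi_j\Delta_i$ by at most $C_1m(\Delta_i)+o(t^2)$, where $C_1$ depends only on $L$ and $\beta$. We choose $M=8C_1$.

Let $N$ be an integer independent of $j$, and start at any point of $B(x_j,2\delta)$. For each $i$ we perform $\lfloor N\lambda_i\rfloor$ cycles of type $i$. There are at most $N$ cycles, and only types with $\lambda_i\ge1/N$ occur. By \eqref{small}, all cycles start and end within distance $o(t)$ of $x_j$. By \eqref{comb}, the sum of their errors is at most $Nt^2/8+o(t^2)$. The displacement still missing is
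\[
g=Nt^2e-\sum\lfloor N\lambda_i\rfloor(\Delta_i-\pi_j\Delta_i)
=\sum\big(N\lambda_i-\lfloor N\lambda_i\rfloor\big)(\Delta_i-\pi_j\Delta_i)+Nt^2\pi_je .
\]
For large $j$ it belongs to $\gamma'tG_j$, where $\gamma'=(n+1)(\gamma+\beta L\tau)+1$. A last use of $(*)$ realizes it with an error at most $C_2t^2$, where $C_2$ does not depend on $N$. We choose $N\ge8C_2$.

\emph{Step 4: conclusion.} For large $j$, from every point of $B(x_j,2\delta)$ and for every unit vector $e$, we have found a trajectory of duration at most $C_3t$ whose displacement lies in $B(Nt^2e,Nt^2/2)$. Here $Nt^2=N\delta/j\le\delta/2$. Starting at $x_j$ we use this repeatedly, with $e$ pointing to $x_j'$. As long as the distance from $x_j'$ exceeds $\delta/2$, each use reduces it by at least $N\delta/(2j)$. So we reach $B(x_j',\delta/2)$ within time $C_3jt=C_3\sqrt{j\delta}$. For large $j$ this is less than $j\sqrt\delta$, a contradiction. \qed

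\medskip
We return to general Hamiltonians and consider brackets of any length.

\begin{thm}[Capturability of order $k$]\label{suffk}
Let $H$ satisfy H\"ormander's condition of step $k$ at $\rho_0=(x_0,\nu_0)$. There are $c,C>0$ and a neighborhood $V$ of $\rho_0$ in $\Sigma$ such that, for $(x,\nu)\in V$, $0<R\le1$, and $0<\delta\le cR^k$,
\[
B\big(x-(R+\delta)\nu,R\big)\subset\mT\qquad\Longrightarrow\qquad T(x)\le C\delta^{1/k}.
\]
In particular, if near $x_0\in\partial\mT$ the target is a $C^2$ domain with exterior normal $\nu_0$ at $x_0$, then $T\le Cd^{1/k}$ near $x_0$.
\end{thm}
\pf We use Lemma \ref{transport}(i) with $\mP=\{\pm P_i\}$. Let $\ell=|I|\le k$ and $c_0>0$ be such that $|P_I|\ge2c_0$ near $\rho_0$. By (A1), reversed in time, a path of duration $t=N\sigma$ with piecewise constant control ends at $(x,\nu)$ and starts at
\[
x'=x-\sigma^\ell v+O(\sigma^{\ell+1}),\qquad\nu'=\nu+O(\sigma^\ell),
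\]
where $v=\pm\partial_pP_I(x,\nu)$ and $v\cdot\nu\ge2c_0$. For $z=x-(R+\delta)\nu$ we get
\[
x'-Mt\nu'-z=(R+\delta-Mt)\nu-\sigma^\ell v+O(\sigma^{\ell+1}).
\]
Recall that $|a\nu+e|\le a+\nu\cdot e+|e|^2/(2a)$ for $a>0$. If $\sigma\le c_1R$ with $c_1\le 1$ small enough, then $Mt\le R/2$ and
\[
|x'-Mt\nu'-z|\le R+\delta-Mt-2c_0\sigma^\ell+O\big(\sigma^{\ell+1}+\sigma^{2\ell}/R\big)\le R-Mt+\delta-c_0\sigma^k .
\]
For $\delta\le c_0(c_1R)^k$ we may take $\sigma=(\delta/c_0)^{1/k}$. Then $B(x'-Mt\nu',Mt)\subset B(z,R)$, and the lemma gives $T(x)\le N\sigma$. For the last claim, use an interior ball of fixed radius at the point of $\mT$ nearest to $x$. \qed

\section{Necessary conditions for the H\"older continuity of the capture time}

\begin{thm}[Necessity of the disc condition]\label{nec}
Let $U\subset\R^n\times(\R^n\setminus\{0\})$ be bounded.

(i) If there are $c,t_0>0$ with $S_tq_{x,p,A}(x)\le-ct^2$ for $(x,p)\in U$ and $0<t\le t_0$, then $H$ satisfies the disc condition on $U$ below $A$.

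(ii) If $H$ satisfies the disc condition on $U$ below $MI$ for every $M>0$, with constants depending on $M$, then it satisfies the disc condition on $U$.
\end{thm}
\pf (i) Let $(x,p)\in U$, $t\le1$, and $w(s,\cdot)=S_sq_{x,p,A}$. We claim that, for $s\le t$, the function $w(s,z)-p\cdot z$ is $C_0t$-Lipschitz on $B(x,Lt)$, with $C_0$ depending only on $L$, $A$, and $U$.

By (S1) we may modify the initial datum outside $B(x,2Lt)$. So we may assume that $w(0,z)-p\cdot z$ is globally Lipschitz with constant $m=2L|A|t$. By (S3) and \eqref{H2}, for $e\in\R^n$ the function $w(s,z+e)-p\cdot e$ solves the equation up to an error $Le^L(|p|+m)|e|$. At $s=0$ it differs from $w$ by at most $m|e|$. The claim follows by comparison.

Now let $Q\le A$, $r\le\min\{t_0,1\}$, and $\max_{D(x,p,Q,r)}H=\e r$. We look for a lower bound on $\e$, so we may assume $\e\le L/8$. Since $H(x,p)\le\e r$, we have
\[
H(z,p')\le\e r+C_1t\qquad\text{for }|z-x|\le Lt,\quad|p'-p|\le C_0t .
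\]
Take $t=\theta r$, where $\theta\in(0,1]$ satisfies $L\theta\le1/2$, $C_0\theta\le1/4$, and $C_1\theta\le L/8$. At the points just described, $H$ coincides with
\[
\tilde H(z,p')=\min\big\{H(z,p'),\ L\,(r/2-|p'-p|)^+\big\},
\]
which satisfies \eqref{H2}. So $w$ solves $w_s+\tilde H(z,Dw)=0$ in the cone of (S1).

The function $q_{x,p,Q}(z)-\e rs$ is a classical subsolution of this equation in the cone. Indeed, there $y=z-x$ satisfies $|y|\le r/2$. If $|Qy|\le r/2$, the point $(z,p+Qy)$ lies in the disc; otherwise $\tilde H(z,p+Qy)=0$. As $q_{x,p,Q}\le q_{x,p,A}$, (S1) gives $-\e rt\le w(t,x)\le-ct^2$. Hence $\e\ge c\theta$.

(ii) Otherwise there are discs $D(x_j,p_j,Q_j,r_j)$, with $(x_j,p_j)\in U$ and $r_j\to0$, on which $H=o(r_j)$. Along a subsequence, orthonormal eigenvectors of $Q_j$ converge and the eigenvalues converge in $[-\infty,+\infty]$. Define $Q_j'$ by changing the sign of the eigenvalues that tend to $+\infty$. Then $Q_j'\le MI$ for some $M$, and the graphs of $Q_j$ and $Q_j'$ have the same limit. By \eqref{H2}, $H=o(r_j)$ also on $D(x_j,p_j,Q_j',r_j)$, a contradiction. \qed

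\begin{thm}[Necessity of the brackets]\label{neck}
Let $P_1,\dots,P_m$ be symbols with $H\le C\max_i|P_i|$ near $\rho_0=(x_0,\nu_0)$, and let $P_I(\rho_0)=0$ for all $|I|\le k$. Assume that
\begin{equation}\label{transv}
W_0={\rm span}\{Y_{P_I}(\rho_0):|I|<k/2\}\quad\text{contains no vector }(0,\zeta)\text{ with }\zeta\ne0 .
\end{equation}
Then, for small $R>0$, the capture time of $B(x_0-R\nu_0,R)$ satisfies
\[
T(x_0+\delta\nu_0)\ge c\,\delta^{1/(k+1)}
\]
for some $c>0$ and all small $\delta>0$.
\end{thm}
\pf Rescaling the symbols we may assume $C=1$. We shall use Lemma \ref{transport}(ii) with $\mP=\{\pm P_i\}$.

Let $W={\rm span}\{Y_{P_I}(\rho_0):|I|\le k/2\}$. Suppose that two symbols $P,P'$ vanish at $\rho_0$, and write $Y_P(\rho_0)=(v,\zeta)$, $Y_{P'}(\rho_0)=(v',\zeta')$. Then $v,v'\perp\nu_0$, and so $\{P,P'\}(\rho_0)=\zeta\cdot v'-\zeta'\cdot v$. By the hypothesis on the brackets,
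\begin{equation}\label{isot}
\zeta\cdot v'=\zeta'\cdot v\qquad\text{for }(v,\zeta),(v',\zeta')\in W .
\end{equation}
This bilinear form vanishes when $v=0$ or $v'=0$, hence
\begin{equation}\label{quad}
|\zeta\cdot v|\le C|v|^2\qquad\text{for }(v,\zeta)\in W .
\end{equation}

Let $\delta=\gamma t^{k+1}$, where $\gamma$ will be fixed below. As long as $\gamma t\le1$, the constants that follow do not depend on $\gamma$, nor on $R$. Let $(x',\nu')$ be the initial point of a path of duration $t$ ending at $(x_0+\delta\nu_0,\nu_0)$. The flow of the reversed control differs from the identity by $O(t)$ in $C^1$. So (A2) gives
\[
(x',\nu')=\exp(Y_{\bar P})\rho_0+(\delta\nu_0,0)+O(t^{k+1}),\qquad\bar P=\sum_{|I|\le k}c_IP_I,\quad|c_I|\le Ct^{|I|}.
\]

Put $(v,\zeta)=Y_{\bar P}(\rho_0)$ and $u=|v|+|\zeta|$. Let $(x(\sigma),\nu(\sigma))=\exp(\sigma Y_{\bar P})\rho_0$ for $0\le\sigma\le1$. The field $Y_{\bar P}$ is $O(t)$ in $C^1$, so this curve has velocity $(v,\zeta)+O(tu)$. The symbol $\bar P$ vanishes at $\rho_0$, hence along the whole curve. Therefore $\nu(\sigma)\cdot\dot x(\sigma)=0$, and
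\begin{equation}\label{height}
\nu_0\cdot(x(1)-x_0)=-\int_0^1(\nu(\sigma)-\nu_0)\cdot\dot x(\sigma)\,d\sigma=-\tfrac12\zeta\cdot v+O(tu^2).
\end{equation}

Let $\ell=\lceil k/2\rceil$ and $\ell'=k+1-\ell$, so that $2\ell\ge k$ and $2\ell'\ge k+1$. The vector $(v,\zeta)$ is within $O(t^\ell)$ of $W_0$, so \eqref{transv} gives $u\le C(|v|+t^\ell)$. It is also within $O(t^{\ell'})$ of $W$, so \eqref{quad} gives $|\zeta\cdot v|\le C(|v|^2+t^{\ell'}u+t^{2\ell'})$. Consequently
\begin{equation}\label{bounds}
tu^2\le C(t|v|^2+t^{k+1}),\qquad|\zeta\cdot v|\le C(|v|^2+t^{k+1}).
\end{equation}

Set $e=x'-x_0+Mt(\nu'-\nu_0)$. The balls $B(x'+Mt\nu',Mt)$ and $B(x_0-R\nu_0,R)$ are disjoint if and only if
\begin{equation}\label{disj}
2(R+Mt)\,\nu_0\cdot e+|e|^2>0 .
\end{equation}
Since $\nu_0\cdot(\nu'-\nu_0)=-\frac12|\nu'-\nu_0|^2$, we deduce from \eqref{height} and \eqref{bounds} that
\[
\nu_0\cdot e\ge\delta-C_1(|v|^2+t^{k+1}).
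\]
We fix $\gamma=C_1+1$. From $e=v+O(tu+\delta)$ and \eqref{bounds} we get $|e|^2\ge|v|^2/4-Ct^{k+2}$ for small $t$. So the left hand side of \eqref{disj} is at least
\[
\big(\tfrac14-2C_1(R+Mt)\big)|v|^2+2Rt^{k+1}-Ct^{k+2}.
\]
This is positive for every path if $R\le1/(16C_1)$ and $t$ is small. By the lemma, $T(x_0+\gamma t^{k+1}\nu_0)>t$. \qed

\medskip
Condition \eqref{transv} is empty for $k\le2$. For $k\le4$ it holds if the vectors $\partial_pP_i(\rho_0)$ are linearly independent. In general it can be obtained by an arbitrarily small deformation of $H$. For $\e\in\R$ let
\[
H_\e(x,p)=H\big(x-\e p/|p|,\,p\big),\qquad H_\e(x,0)=0 .
\]
This Hamiltonian satisfies \eqref{H1}, and \eqref{H2} with the constant $L(1+2|\e|)$. The map $\Phi_\e(x,p)=(x+\e p/|p|,p)$ is the Hamiltonian flow of $|p|$, so it preserves symbols and Poisson brackets. Since $H_\e\circ\Phi_\e=H$, H\"ormander's condition holds for $H$ at $\rho_0$ if and only if it holds for $H_\e$ at $\Phi_\e(\rho_0)$.

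\begin{corol}\label{deform}
Assume the hypotheses of Theorem \ref{neck} except \eqref{transv}. Then its conclusion holds for $H_\e$ at $\Phi_\e(\rho_0)$, for all $\e$ with at most $n-1$ exceptions.
\end{corol}
\pf On $\Sigma$ the differential of $\Phi_\e$ is $(v,\zeta)\mapsto(v+\e\zeta,\zeta)$. So \eqref{transv} fails for the transformed symbols only if $(-\e\zeta,\zeta)\in W_0$ for some $\zeta\ne0$. By \eqref{isot}, vectors $\zeta$ corresponding to different values of $\e$ are orthogonal. They all lie in $\nu_0^\perp$. \qed

\begin{rem}\label{cusp}
Exceptions do occur. In $\R^2$ let $H=|P|$ near $\rho_0=(0,e_2)$, with $P=p_1^2/p_2-x_1p_2$. All brackets vanish at $\rho_0$, and $Y_P(\rho_0)=(0,e_1)$. Let $w$ be the local classical solution of $w_t+P(x,Dw)=0$ with datum $x_2+|x|^2/(2R)$. It is a supersolution of \eqref{evol}, and it is constant along characteristics. The characteristic reaching $x=0$ at time $t$ has
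\[
p_1(s)=s+O(t^2),\qquad x_1(s)=s^2-t^2+O(t^3),\qquad x_2(0)=-t^3/3+O(t^4).
\]
Thus $w(t,0)=-t^3/3+O(t^4)$. Hence $T(\delta e_2)\le C\delta^{1/3}$ for every target $B(-Re_2,R)$, and the conclusion of Theorem \ref{neck} fails for $k=3$.
\end{rem}

\section{Degenerate and nonconvex eikonal equations}

\subsection{The Dirichlet problem}
Let $\Omega=\R^n\setminus\mT$. By a \emph{solution} of \eqref{eik} we mean a nonnegative viscosity solution in $C(\overline\Omega)$, extended by zero to $\mT$. The following fact is essentially known \cite{BS}. We include the short proof.

\begin{lem}\label{dir}
Problem \eqref{eik} has a solution if and only if $T$ is finite and continuous. In that case $T$ is the only solution.
\end{lem}
\pf Let $T$ be finite and continuous. Then $S_tT\ge0$, and $\{S_tT\le\tau\}=(\mT_\tau)_t=\{T\le\tau+t\}$ for $\tau\ge0$. So $(T-t)^+=S_tT$ solves \eqref{evol}, and $T$ solves \eqref{eik}.

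Conversely, a solution $u$ is positive in $\Omega$, because $H(x,0)=0$ excludes interior minima. The function $(u-t)^+$ solves the evolution equation in $(0,\infty)\times\Omega$ by (S2), and it vanishes near $(0,\infty)\times\mT$. Hence it equals $S_tu$. So $\{u\le t\}=\mT_t$ for all $t\ge0$, that is, $u=T$. \qed

\subsection{Characterizations of the regularity}
We say that $\Omega$ has the \emph{exterior ball property} if $\mT$ is a union of balls with the same positive radius. This holds for domains with compact $C^2$ boundary.

\begin{thm}[The exponent $1/2$: all targets]\label{main1}
Under \eqref{H1} and \eqref{H2} the following are equivalent.

(a) $H$ satisfies the disc condition on every compact subset of $\R^n\times(\R^n\setminus\{0\})$.

(b) The estimate $(E_{1/2,R})$ holds for every $R>0$.

\noindent They imply that, for every $\Omega$ with the exterior ball property, problem \eqref{eik} has a unique solution, which is locally $1/2$-H\"older continuous in $\overline\Omega$. If $H$ is convex in $p$, this conclusion holds for every open set $\Omega\ne\R^n$, and (a), (b) are also equivalent to

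(c) locally uniformly, $x$ can be steered to $x'$ within time $C|x-x'|^{1/2}$.
\end{thm}
\pf Assume (a), and let $\varphi=(|\cdot-z|^2-R^2)/(2R)$. Then $\varphi=\varphi(x)+q_{x,D\varphi(x),I/R}$ for every $x$. By Theorem \ref{suff}, $S_t\varphi(x)\le\varphi(x)-ct^2$ for small $t$, uniformly for $z$ in a compact set and $R\le|x-z|\le2R$. There $\varphi(x)\le2(|x-z|-R)$, and (b) follows.

Assume (b). Fix $M>0$, and let $(x,p)$ vary in a compact set where $|p|\ge a>0$. For small $\delta$, the set $\{q_{x,p,MI}\le-\delta\}$ is a ball of radius at least $R=a/(2M)$, at distance at most $2\delta/a$ from $x$. It contains a ball of radius $R$ at the same distance. By $(E_{1/2,R})$ we get $S_tq_{x,p,MI}(x)\le-\delta$ for $t=C\sqrt\delta$. Theorem \ref{nec} now gives (a).

For convex $H$, (c) is the estimate $(E_{1/2,0})$. It follows from (a) by Theorem \ref{points}, and it clearly implies (b). The statements on \eqref{eik} follow from Lemmas \ref{prop} and \ref{dir}. \qed

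\begin{thm}[The exponent $1/2$: a given target]\label{main2}
Assume \eqref{H1} and \eqref{H2}. Let $\varphi_0\in C^2(\R^n)$, $\varphi_0(x_0)=0$, $p_0=D\varphi_0(x_0)\ne0$, and $A_0=D^2\varphi_0(x_0)$. The following are equivalent.

(a) For some $\kappa>0$, $H$ satisfies the disc condition below $A_0+\kappa I$ on a neighborhood of $(x_0,p_0)$.

(b) There are $C,\e>0$ such that $T\le Cd^{1/2}$ in $B(x_0,\e)$ for every target $\{\varphi\le0\}$ with $\varphi\in C^2(\R^n)$ and $\|\varphi-\varphi_0\|_{C^2(B(x_0,1))}\le\e$.
\end{thm}
\pf Assume (a), and put $A'=A_0+\frac\kappa2I$. If $\e$ and $t_0$ are small, then $\varphi\le\varphi(x)+q_{x,D\varphi(x),A'}$ on $B(x,Lt_0)$ for all $x\in B(x_0,\e)$ and all $\varphi$ as in (b). By (S1) and Theorem \ref{suff}, $S_t\varphi(x)\le\varphi(x)-ct^2$ for $t\le t_0$. Reducing $\e$ so that $\varphi(x)\le ct_0^2$, we get $T(x)\le(\varphi^+(x)/c)^{1/2}\le Cd(x)^{1/2}$.

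Assume (b), and consider
\[
\varphi(z)=\varphi_0(z)-\varphi_0(x)+\delta+(p-D\varphi_0(x))\cdot(z-x)+\kappa|z-x|^2 .
\]
For a fixed small $\kappa>0$, this function is admissible in (b) whenever $(x,p)$ is close to $(x_0,p_0)$ and $\delta>0$ is small. Moreover $d(x)\le2\delta/|p|$, and $\varphi\ge\delta+q_{x,p,A_0+\kappa I}$ in a fixed neighborhood of $x_0$. For $t=C'\sqrt\delta$ we therefore have $S_t\varphi(x)\le0$, and so $S_tq_{x,p,A_0+\kappa I}(x)\le-\delta$. Theorem \ref{nec}(i) gives (a). \qed

\begin{thm}[A Chow-Rashevskii theorem for games]\label{main3}
Assume \eqref{H1} and \eqref{H2}, and let $k\ge1$.

(i) Let $H$ satisfy H\"ormander's condition of step $k$ at every point of $\Sigma$. Then $(E_{1/k,R})$ holds for all $R>0$. For every $\Omega$ with the exterior ball property, problem \eqref{eik} has a unique solution, which is locally $1/k$-H\"older continuous in $\overline\Omega$. Moreover, for $x,z$ in a compact set and $0<\varrho\le1$, the capture time of $B(z,\varrho)$ satisfies
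\begin{equation}\label{smallball}
T(x)\le C\Big(1+\int_\varrho^1s^{1-k}\,ds\Big).
\end{equation}

(ii) Suppose that near each point of $\Sigma$ there are finitely many symbols with $\max_i|P_i|\le H\le C\max_i|P_i|$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $H$ satisfies H\"ormander's condition of step $k$ at every point of $\Sigma$.
\item[(b)] Every $H_\e$ satisfies $(E_{1/k,R})$ for all $R>0$.
\item[(c)] For $n$ distinct values of $\e$, the capture time for $H_\e$ of every ball of positive radius is $o(d^{1/(k+1)})$ as $d\to0$.
\end{itemize}
The single value $\e=0$ suffices in (c) if $k\le2$, or if $k\le4$ and the $\partial_pP_i$ are linearly independent at the zeros of $H$.
\end{thm}
\pf (i) By Theorem \ref{suffk} and a covering argument, for $z$ in a compact set there are $c\in(0,1]$ and $C$ such that
\[
B(z,R+\delta)\subset B(z,R)_{C\delta^{1/k}}\qquad\text{for }0<R\le1,\quad0<\delta\le cR^k .
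\]
This is $(E_{1/k,R})$ for $R\le1$, and larger balls are unions of unit balls. Lemmas \ref{prop} and \ref{dir} give the statement on \eqref{eik}.

Now let $R_0=\varrho$ and $R_{i+1}=R_i+cR_i^k$. As long as $R_i\le1$ we have $R_{i+1}\le2R_i$, and the front grows from radius $R_i$ to radius $R_{i+1}$ within time
\[
CR_i\le C'\int_{R_i}^{R_{i+1}}s^{1-k}\,ds .
\]
So it covers $B(z,1)$ within time $C'\int_\varrho^2s^{1-k}ds$. Lemma \ref{prop} with $R=1$ completes the proof of \eqref{smallball}.

(ii) Condition (a) passes to $H_\e$, so it implies (b) by part (i). Clearly (b) implies (c). If (a) fails at $\rho_0$, all the brackets of the $P_i$ of length at most $k$ vanish there. Then (c) fails by Corollary \ref{deform}. In the two special cases \eqref{transv} holds, so Theorem \ref{neck} applies to $H$ itself. \qed

\subsection{Examples}

\begin{example}[A cube against its inscribed ball]
Let $f_1,f_2,f_3$ be smooth, bounded, Lipschitz vector fields in $\R^3$, independent at every point. Consider the game
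\[
\dot y=\sum_{i=1}^3(b_i-a_i)f_i(y),\qquad\max_i|a_i|\le1,\quad\sum_ib_i^2\le1 .
\]
With $P_i=f_i\cdot p$ its Hamiltonian is $H=\sum|P_i|-(\sum P_i^2)^{1/2}$. This vanishes exactly where two of the $P_i$ do, hence on a basis of covectors and on their opposites. So no vector $v\ne0$ satisfies $-v\cdot p\le H(x,p)$ for all $p$, and comparison with a control system gives nothing.

Near $\{P_1=P_2=0\}$, however, $H$ is comparable to $|P_1|+|P_2|$, and similarly for the other pairs. By Theorem \ref{main3}, $(E_{1/2,R})$ holds for all $R>0$ if and only if $f_i,f_j,[f_i,f_j]$ are everywhere independent for each of the three pairs $i<j$.
\end{example}

\begin{example}[Nonsmooth Brockett vector fields]
Let $f_1=\partial_1+\alpha(x_2)\partial_3$ and $f_2=\partial_2+\beta(x_1)\partial_3$, with $\alpha,\beta$ bounded and Lipschitz, and let $H=|f_1\cdot p|+|f_2\cdot p|$. The sufficient condition in \cite[Example 4.6]{BFS} is that the Clarke derivatives of $\alpha$ and $\beta$ be disjoint. We claim that (c) of Theorem \ref{main1} holds if and only if, for small $r$ and locally uniformly in $x$,
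\begin{equation}\label{brock}
\inf_{\lambda\in\R}\ \max_{|s|\le r}\Big(|\alpha(x_2+s)-\alpha(x_2)-\lambda s|+|\beta(x_1+s)-\beta(x_1)-\lambda s|\Big)\ge cr .
\end{equation}

Take a convergent sequence of centers and radii $r_j\to0$, and let $\bar\alpha,\bar\beta$ be limits of the rescaled increments of $\alpha,\beta$. The disc condition fails if and only if, for some such sequence and some $p_3\ne0$, the functions
\[
f_1\cdot\eta+p_3\bar\alpha(y_2),\qquad f_2\cdot\eta+p_3\bar\beta(y_1)
\]
vanish for $(y,\eta)$ near the origin in a subspace \eqref{lagr}. Here $f_1,f_2$ are evaluated at the limit center. Taking $y=0$ shows that $f_1,f_2\in E$. Taking $y=s_1f_1+s_2f_2$ shows that, near zero, $\bar\alpha$ and $\bar\beta$ are linear with the same slope $-Qf_1\cdot f_2/p_3$. Conversely, if they are linear with the same slope, we choose $E={\rm span}\{f_1,f_2\}$ and $Q$ accordingly, with $Qf_i\cdot f_i=0$. The existence of such limits is the negation of \eqref{brock}.

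For instance, $\alpha=0$ and $\beta={\rm dist}(\cdot,\mathbb Z)$ satisfy \eqref{brock}, although the set-valued bracket contains zero at the corners of $\beta$.
\end{example}

\begin{example}[Points need not be capturable]
In $\R^2$, for $k\ge2$, let $H=|P_1|+|P_2|$ with
\[
P_1=\frac{p_1p_2}{|p|},\qquad P_2=\frac{p_2^2\sin^{k-1}x_1+p_1^2\sin^{k-1}x_2}{|p|}.
\]
On $\Sigma$ the symbol $P_1$ vanishes only for $p=\pm e_1,\pm e_2$. Where $p=\pm e_2$ we have $X_{P_1}=\pm\partial_{x_1}$ and $P_2=\sin^{k-1}x_1$, so $X_{P_1}^jP_2\ne0$ for some $j\le k-1$. The case $p=\pm e_1$ is symmetric. Thus H\"ormander's condition of step $k$ holds everywhere.

Let $|x|_\infty=\max\{|x_1|,|x_2|\}$ and
\[
u(x)=\int_\varrho^{\max\{\varrho,|x|_\infty\}}s^{1-k}\,ds .
\]
Locally $u$ is a maximum of smooth functions. So the gradient of a test function touching it from above is either zero, or $\pm|x|_\infty^{1-k}e_i$ for some $i$. Since $H(x,\pm e_i)\le|x|_\infty^{k-1}$, the function $u-t$ is a subsolution of \eqref{evol}. Hence the capture time of the square $\{u\le0\}$, and a fortiori that of $B(0,\varrho)$, is at least $u$.

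Therefore \eqref{smallball} is sharp, and the origin cannot be captured from any other point. For $k=2$ this Hamiltonian satisfies the disc condition, by Theorems \ref{main3} and \ref{main1}. So convexity cannot be omitted in Theorem \ref{points}.
\end{example}

\end{document}
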